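\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\kR}{k_{\mathsf{R}}}
\newcommand{\kL}{k_{\mathsf{L}}}
\newcommand{\muR}{\mu_{\mathsf{R}}}
\newcommand{\muL}{\mu_{\mathsf{L}}}
\newcommand{\lc}{\lambda_{\mathsf{c}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{Planted Bipartite Graph Detection:\\ Short Proofs via a Random Split}
\author{Claude}
\date{Autonomous unpublished manuscript}
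\maketitle

\begin{abstract}
Rotenberg, Huleihel and Shayevitz located the statistical and low-degree thresholds for detecting a $\kR\times\kL$ bipartite subgraph of density $p$ hidden in an Erd\H{o}s--R\'enyi graph of density $q$. We give short, self-contained proofs of their theorems. Revealing a random split of the vertices that separates the two planted sides turns the overlap of two planted copies into a product of two independent variables. One chord inequality for the exponential then gives the statistical lower bound, with the original constants and one hypothesis fewer. The inequality $d!\leq D^d$ for $d\leq D$ gives the low-degree lower bound in the dense and sparse regimes at once, with no enumeration of subgraphs. In the dense regime it allows degree $o(\log^2 n)$ in place of $O(\log n)$.
\end{abstract}

\section{Introduction}

How large must a structure hidden in a random graph be before it can be detected, and how much larger before it can be detected efficiently? The classical test cases are the planted clique and the planted dense subgraph \cite{ACV,HWX}, where the structure has a single size parameter. Rotenberg, Huleihel and Shayevitz \cite{RHS} studied a planted bipartite graph with arbitrary side lengths $\kR$ and $\kL$, a family that runs from stars to balanced bicliques. Their main result \cite[Theorem~1]{RHS} is an information-theoretic lower bound. They complement it with three tests that match it up to logarithmic factors \cite[Theorem~2]{RHS}, and with the threshold for low-degree polynomials \cite[Theorem~3]{RHS}.

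The statistical lower bound is governed by the number of edges common to two independent planted copies. If their sides are $(\calR,\calL)$ and $(\calR',\calL')$, this number is
\begin{equation}\label{eq:overlap}
|\calR\cap\calR'|\,|\calL\cap\calL'|+|\calR\cap\calL'|\,|\calL\cap\calR'|,
\end{equation}
and the four intersections are dependent. The proof in \cite{RHS} separates the two products by Cauchy--Schwarz and compares the intersections with binomials by conditional stochastic domination. It then bounds the first product in two different ways, and the second in a further step that costs an extra hypothesis. The low-degree bound is proved there by a different route, which counts subgraphs separately in the dense and sparse regimes.

\paragraph{Main contributions.} We reprove all three theorems. The two lower bounds follow from three observations (see Table~\ref{tab:compare}).
\begin{itemize}
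\item \emph{Split.} Tell the tester two halves of the vertex set, one containing $\calR$ and the other $\calL$. This can only help the tester. It removes the second product in \eqref{eq:overlap}, and makes the factors $X$ and $Y$ of the first independent.
\item \emph{Chord.} Averaging $e^{\lambda XY}$ over $X$ leaves $e^{\lambda Y}-1$ in the exponent. Replacing this function by its chord on $[0,\kL]$ lets us average over $Y$ too. The resulting formula contains both cases of the statistical lower bound.
\item \emph{Factorization.} If $st=\lambda D$, the degree-$D$ Taylor polynomial of the exponential at $\lambda XY$ is at most $e^{sX}e^{tY}$. The dense and sparse low-degree bounds are two choices of $(s,t)$.
\end{itemize}
For the upper bounds we use the argument of \cite{RHS}, written once for all three tests. The only outside inequality needed, beyond convexity and Cauchy--Schwarz, is Bernstein's, and it is used only there.

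\begin{table}[t]
\centering\small
\begin{tabular}{@{}p{0.2\textwidth}p{0.42\textwidth}p{0.3\textwidth}@{}}
\toprule
Step & In \cite{RHS} & Here\\
\midrule
Overlap & four dependent intersections; Cauchy--Schwarz and domination & two independent ones, by the triangle inequality\\[2pt]
Second moment & three exponential moment estimates & one estimate, \eqref{eq:chain}\\[2pt]
Low degree, dense & subgraph count and ratio tests & \eqref{eq:factor} with $s=t$\\[2pt]
Low degree, sparse & a second count, split into three sums & \eqref{eq:factor} with weighted $s,t$\\
\bottomrule
\end{tabular}
\caption{Ingredients of the lower bounds.}\label{tab:compare}
\end{table}

\paragraph{Related Work.} Expressing a second moment through the overlap of two planted copies is standard \cite{ABDL,BI,ACV,HWX}. Averaging over the two sides in turn is taken from \cite{RHS}, where the inner exponential is bounded either by its maximum or by a Taylor expansion. The chord replaces both. The chord inequality and our bound on the hypergeometric moment generating function are classical \cite{Hoeffding}. Giving the tester side information is also a familiar device, and planted problems with a revealed partition are central in \cite{BB}.

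Among later works, Elimelech and Huleihel \cite{EH} obtain statistical and low-degree bounds for arbitrary planted subgraphs, by a much longer analysis. Chhor and Knight \cite{CK} treat a bipartite host graph, which is the problem that remains after our split, and Knight and Chhor \cite{KC} treat its Gaussian version. Their rates are sharp up to constants (under a density assumption in \cite{CK}), and so are finer than those considered here. They are obtained from a series of estimates on exponential moments of a product of binomials. To our knowledge, the shortest earlier proof of \cite[Theorem~1]{RHS} is the original one.

For the low-degree method see \cite{Hopkins,KWB}. Bounding the low-degree norm by a truncated exponential of the overlap is known \cite{KWB,BBKMW}, and \cite{CPR} applies overlap bounds to many graph families. A common next step is to treat small and large overlaps separately (e.g., \cite{Kunisky}), which the factorization avoids. For planted clique, degree $o(\log^2n)$ is reached in, e.g., \cite{MVW}. Our converse uses edges and stars, as does \cite{RHS}; see \cite{YZZ} for the general role of stars.

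\paragraph{Notation.} Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\vee$ and $\wedge$ denote maximum and minimum. Graphs on $[n]$ are identified with their edge sets. We write $a_n\ll b_n$, or $b_n\gg a_n$, if $a_n\leq n^{-\epsilon}b_n$ for some $\epsilon>0$ and all large $n$.\footnote{This is how the symbol is used in the proofs of \cite{RHS}. Its definition there compares the lower limits of $\log_na_n$ and $\log_nb_n$, and agrees with ours when these exponents converge.} Throughout, $h(x)\triangleq e^x-1$. Since $h$ is convex and $h(0)=0$, it satisfies the \emph{chord inequality}
\begin{equation}\label{eq:chord}
h(\theta x)\leq\theta\,h(x),\qquad 0\leq\theta\leq1,\quad x\geq0 .
\end{equation}

\section{Problem Formulation}

Let $0<q<p\leq1$, and let $\kR,\kL$ be integers with $1\leq\kR,\kL\leq n/2$. The standing assumption $\kR+\kL=o(n)$ of \cite{RHS} implies the upper bound for large $n$. Draw uniformly a pair $(\calR,\calL)$ of disjoint subsets of $[n]$ of sizes $\kR$ and $\kL$. Let $K$ consist of the $\kR\kL$ pairs with one end in $\calR$ and the other in $\calL$.

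\begin{problem}[Planted dense bipartite subgraph \cite{RHS}]\label{prob}
We observe the edge indicators $A=(A_e)_{e\in\binom{[n]}{2}}$ of a graph, and must decide between:
\begin{itemize}
\item[$\calH_0$:] the $A_e$ are independent $\mathsf{Bern}(q)$ variables;
\item[$\calH_1$:] given the unobserved $K$, the $A_e$ are independent, with law $\mathsf{Bern}(p)$ for $e\in K$ and $\mathsf{Bern}(q)$ for $e\notin K$.
\end{itemize}
\end{problem}

\begin{definition}[Strong detection]
The risk of a test $\phi$ is $\sR_n(\phi)\triangleq\pr_{\calH_0}(\phi=1)+\pr_{\calH_1}(\phi=0)$, and $\sR_n^\star$ is its infimum over all tests. Strong detection is possible if $\sR_n^\star\to0$, and impossible if $\liminf_n\sR_n^\star>0$.
\end{definition}

The problem is symmetric in $\kR$ and $\kL$. We put
\[
\lambda\triangleq\chi^2(p\|q)=\frac{(p-q)^2}{q(1-q)},\qquad
m\triangleq\lfloor n/2\rfloor\geq\frac n3,\qquad
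\muR\triangleq\frac{\kR^2}{m},\qquad \muL\triangleq\frac{\kL^2}{m}.
\]
As in \cite{RHS}, the \emph{dense regime} has $p,q,\lambda=\Theta(1)$. The \emph{sparse regime} has $p,q=\Theta(n^{-\alpha})$ with $\alpha\in(0,2]$, so that $\lambda=O(n^{-\alpha})$.

Inner products and norms are those of $L^2(\pr_{\calH_0})$. The likelihood ratio is $\sL_n\triangleq\pr_{\calH_1}/\pr_{\calH_0}$. A subscript $\leq D$ denotes orthogonal projection onto the polynomials in $A$ of degree at most $D$.

\section{Main Results}

All statements in this section concern Problem~\ref{prob}, and are numbered as their counterparts in \cite{RHS}.

\paragraph{Statistical lower bounds.} Following \cite{RHS}, let
\[
\gamma_n(x,y)\triangleq\log\Big(1+\frac{n\log2}{2xy}\Big).
\]

\begin{theorem}[Statistical lower bounds]\label{thm:stat}
For all values of the parameters,
\begin{equation}\label{eq:master}
\norm{\sL_n}^2\leq\exp\{\muL\,h(u)\},\qquad\text{where}\quad u\triangleq\frac{\muR\,h(\lambda\kL)}{\kL}.
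\end{equation}
Consequently $\sR_n^\star>1/2$, and strong detection is impossible, under either of the conditions
\begin{subequations}
\begin{align}
\lambda&\leq\frac{\gamma_n(\kR,\kR)}{2\kL}\vee\frac{\gamma_n(\kL,\kL)}{2\kR},\label{eq:condA}\\
\lambda&\leq\Big(\frac1{2\kL}\wedge\frac{n\,\gamma_n(\kL,\kL)}{8\kR^2}\Big)\vee\Big(\frac1{2\kR}\wedge\frac{n\,\gamma_n(\kR,\kR)}{8\kL^2}\Big).\label{eq:condB}
\end{align}
\end{subequations}
\end{theorem}

Theorem~1 of \cite{RHS} draws the same conclusion from \eqref{eq:condA} or \eqref{eq:condB} together with the hypothesis $\lambda\leq n\gamma_n(\kR,\kL)/(8\kR\kL)$. That hypothesis serves to control the second product in \eqref{eq:overlap}, and is not needed here.

\paragraph{Upper bounds.} Let $\calF$ be a family of $N$-element sets of pairs, and let $M\leq N$. Consider the test that rejects $\calH_0$ when
\begin{equation}\label{eq:test}
\max_{F\in\calF}\sum_{e\in F}A_e\geq Nq+M\,\frac{p-q}{2}.
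\end{equation}
The tests of \cite{RHS}, with the thresholds used there, are the following three instances.
\begin{center}
\begin{tabular}{llcc}
\toprule
Test & Members of $\calF$ & $N$ & $M$\\
\midrule
Scan & the complete $\kR\times\kL$ bipartite graphs in $[n]$ & $\kR\kL$ & $\kR\kL$\\
Count & the single set $\binom{[n]}2$ & $\binom n2$ & $\kR\kL$\\
Degree & for each vertex, the pairs containing it & $n-1$ & $\kR\vee\kL$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Algorithmic upper bounds]\label{thm:upper}
Suppose that $p\leq C_0q$ and $q\leq c_0<1$. Put $C\triangleq60C_0/(1-c_0)$ and $k\triangleq\kR\vee\kL$, and let $\delta\in(0,1)$. The scan, count and degree tests have risk at most $\delta$ when, respectively,
\[
\lambda\geq C\,\frac{\log\frac nk+\frac1k\log\frac2\delta}{\kR\wedge\kL},\qquad
\lambda\geq C\,\frac{n^2}{\kR^2\kL^2}\log\frac2\delta,\qquad
\lambda\geq C\,\frac{n}{k^2}\Big(\log n+\log\frac2\delta\Big).
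\]
\end{theorem}

To compare the two theorems, define
\[
\lc\triangleq\frac{n^2}{\kR^2\kL^2}\wedge\frac{n}{\kR^2\vee\kL^2}.
\]
Since $\gamma_n(x,x)=\Omega(1\wedge n/x^2)$, condition \eqref{eq:condB} holds when $\lambda$ is at most a small constant times $(\kR\wedge\kL)^{-1}\wedge\lc$. Theorem~\ref{thm:upper} matches this up to a factor $O(\log n)$.

\paragraph{Computational lower bounds.} The count and degree tests are efficient, and together they reach $\lc$ up to a logarithm. The next theorem identifies the same threshold for the low-degree likelihood ratio.

\begin{theorem}[Low-degree threshold]\label{thm:low}
For every integer $D\geq1$ and all $s,t>0$ with $st=\lambda D$,
\begin{equation}\label{eq:lowmaster}
\norm{\sL_{n,\leq D}}^2\leq\exp\{\muR\,h(s)+\muL\,h(t)\}.
\end{equation}
Moreover, the following hold as $n\to\infty$.
\begin{enumerate}
\item If $\lambda=O(1)$ and $\kR^2\vee\kL^2\ll n$, then $\norm{\sL_{n,\leq D}}\to1$ for every $D=o(\log^2n)$.
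\item If $\lambda\ll1\wedge\lc$, then $\norm{\sL_{n,\leq D}}\to1$ for every $D=n^{o(1)}$.
\item If $\lambda=O(1)$ and $\lambda\gg\lc$, then $\norm{\sL_{n,\leq D}}\to\infty$ for some constant $D$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~3]{RHS}. Part~1 gives the dense lower bound, stated there for $D=O(\log n)$. Part~2 gives the sparse one, because $\lambda\ll1$ in that regime. Part~3 gives both converses, because in the dense regime $\kR^2\vee\kL^2\gg n$ implies $\lambda\gg\lc$. As in the original proof, the constant $D$ depends on the exponent implicit in $\gg$.

In \cite{RHS}, computational hardness is deduced from such bounds through the low-degree conjecture. The general polynomial-time form of that conjecture has since been disproved \cite{Mao}, so we regard the bounds only as evidence of hardness. Theorem~\ref{thm:low} itself is unconditional.

\section{Proofs}

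\subsection{Proof of Theorem~\ref{thm:stat}}\label{sec:stat}

\paragraph{The split.} Under $\calH_0$, the variables $Z_e\triangleq(A_e-q)/\sqrt{q(1-q)}$ are independent, with mean $0$ and variance $1$. The likelihood ratio for a given $K$ is
\[
\sL_K\triangleq\prod_{e\in K}\big(1+\sqrt\lambda\,Z_e\big),\qquad\text{so that}\qquad
\langle\sL_K,\sL_{K'}\rangle=(1+\lambda)^{|K\cap K'|}.
\]
Generate $K$ in two stages. First draw uniformly a pair $(U,V)$ of disjoint $m$-subsets of $[n]$. Then draw $\calR\subseteq U$ and $\calL\subseteq V$ of sizes $\kR$ and $\kL$, uniformly and independently. The law of $(\calR,\calL)$ is invariant under permutations of $[n]$, so it is the uniform law of Problem~\ref{prob}. Hence $\sL_n$ is the average over $(U,V)$ of the functions $\sL^{U,V}\triangleq\bE_K[\sL_K\mid U,V]$.

Let $K,K'$ be drawn independently from the same $(U,V)$. Then $|K\cap K'|=XY$, where
\[
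X\triangleq|\calR\cap\calR'|\qquad\text{and}\qquad Y\triangleq|\calL\cap\calL'|
\]
are independent, with laws that do not depend on $(U,V)$. Every $\sL^{U,V}$ therefore has squared norm $\bE(1+\lambda)^{XY}$, and the triangle inequality gives
\begin{equation}\label{eq:split}
\norm{\sL_n}^2\leq\bE(1+\lambda)^{XY}\leq\bE\,e^{\lambda XY}.
\end{equation}

\paragraph{The chord.} For $s\geq0$ we have
\begin{equation}\label{eq:mgf}
\bE\,e^{sX}\leq e^{\muR h(s)}\qquad\text{and}\qquad\bE\,e^{sY}\leq e^{\muL h(s)}.
\end{equation}
Indeed, fix $\calR$ and expand $e^{sX}=(1+h(s))^X$ over the subsets $T$ of $\calR\cap\calR'$. Since $\pr(T\subseteq\calR')\leq(\kR/m)^{|T|}$,
\[
\bE\,e^{sX}=\sum_{T\subseteq\calR}h(s)^{|T|}\,\pr(T\subseteq\calR')\leq\Big(1+\frac{\kR}{m}h(s)\Big)^{\kR}\leq e^{\muR h(s)},
\]
and likewise for $Y$. Now apply \eqref{eq:mgf} to $X$, then \eqref{eq:chord} with $\theta=Y/\kL$, then \eqref{eq:mgf} to $Y$:
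\begin{equation}\label{eq:chain}
\bE\,e^{\lambda XY}\;\leq\;\bE\,e^{\muR h(\lambda Y)}\;\leq\;\bE\,e^{uY}\;\leq\;e^{\muL h(u)}.
\end{equation}
Together with \eqref{eq:split}, this proves \eqref{eq:master}.

\paragraph{The constants.} The optimal risk is one minus the total variation distance, so
\[
\sR_n^\star=1-\tfrac12\bE_{\calH_0}|\sL_n-1|\geq1-\tfrac12\sqrt{\norm{\sL_n}^2-1}.
\]
It is thus enough to check that $\muL h(u)<\log2$. By the symmetry between $\kR$ and $\kL$, we may assume that $\lambda$ is at most the first term of the maximum in \eqref{eq:condA} or \eqref{eq:condB}. Put $\kappa\triangleq\frac34\log2$. For every $k\geq1$, \eqref{eq:chord} with $\theta=\frac12$ gives
\begin{equation}\label{eq:gamma}
\frac{k^2}{m}\,h\Big(\frac{\gamma_n(k,k)}2\Big)\leq\frac{n\log2}{4m}\leq\kappa .
\end{equation}

Under \eqref{eq:condA} we have $\lambda\kL\leq\gamma_n(\kR,\kR)/2$, so $u\leq\kappa/\kL$ by \eqref{eq:gamma}. Then \eqref{eq:chord} with $\theta=1/\kL$ gives
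\[
\muL h(u)\leq\frac{\kL}{m}\,h(\kappa)\leq2^{3/4}-1<0.69<\log2 .
\]

Under \eqref{eq:condB} we have $2\lambda\kL\leq1$, so $h(\lambda\kL)\leq2\lambda\kL\,h(\frac12)\leq\frac43\lambda\kL$ by \eqref{eq:chord}. Hence
\[
u\leq\frac43\lambda\muR\leq\frac{4\lambda\kR^2}{n}\leq\frac{\gamma_n(\kL,\kL)}2,
\]
and \eqref{eq:gamma} gives $\muL h(u)\leq\kappa<\log2$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Bernstein's inequality \cite[Section~2.8]{BLM} states that if $S$ is a sum of independent Bernoulli variables and $\operatorname{Var}S\leq v$, then for $\tau>0$ each of the events $S\geq\bE S+\tau$ and $S\leq\bE S-\tau$ has probability at most $\exp\{-\tau^2/(2v+2\tau/3)\}$. We apply it to the sums in \eqref{eq:test}, under $\calH_0$ and under $\calH_1$ given $K$. With $v=Np$ and $\tau=M(p-q)/2\leq Np/2$, the bound is at most
\[
\exp\Big\{-\frac{M^2(p-q)^2}{12Np}\Big\}\leq\exp\Big\{-\frac{5\lambda M^2}{CN}\Big\}\triangleq\rho .
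\]
Under $\calH_0$ every sum has mean $Nq$, so the Type~I error is at most $|\calF|\rho$. Under $\calH_1$, each of the three families has a member that contains exactly $M$ pairs of $K$. The corresponding sum has mean $Nq+2\tau$, so the Type~II error is at most $\rho$. The risk is therefore at most $2|\calF|\rho$, which is at most $\delta$ when
\begin{equation}\label{eq:suff}
\lambda\geq\frac{CN}{5M^2}\Big(\log|\calF|+\log\frac2\delta\Big).
\end{equation}
The count test has $|\calF|=1$ and the degree test has $|\calF|\leq n$. For the scan test, $k\leq n/2$ gives $|\calF|\leq\binom nk^2\leq(en/k)^{2k}\leq(n/k)^{5k}$. Substituting $N$ and $M$ shows that each condition of the theorem implies \eqref{eq:suff}. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

The products $Z_H\triangleq\prod_{e\in H}Z_e$, for $H\subseteq\binom{[n]}2$, are orthonormal, and those with $|H|\leq D$ span the polynomials of degree at most $D$. Multiplying out the definition of $\sL_K$ gives
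\begin{equation}\label{eq:expand}
\sL_{K,\leq D}=\sum_{H\subseteq K,\ |H|\leq D}\lambda^{|H|/2}Z_H,
\qquad
\langle\sL_{K,\leq D},\sL_{K',\leq D}\rangle=\sum_{d=0}^D\binom{|K\cap K'|}{d}\lambda^d .
\end{equation}
Projection is linear, so $\sL_{n,\leq D}$ is the average of the functions $\sL^{U,V}_{\leq D}$. The triangle inequality gives, exactly as in \eqref{eq:split},
\[
\norm{\sL_{n,\leq D}}^2\leq\bE\sum_{d=0}^D\binom{XY}{d}\lambda^d .
\]
Since $d!\leq D^d$ for $d\leq D$, and $st=\lambda D$,
\begin{equation}\label{eq:factor}
\sum_{d=0}^D\binom{XY}{d}\lambda^d\leq\sum_{d=0}^D\frac{(\lambda XY)^d}{d!}\leq\sum_{d=0}^D\frac{(sX)^d}{d!}\cdot\frac{(tY)^d}{d!}\leq e^{sX}e^{tY}.
\end{equation}
Independence of $X$ and $Y$, with \eqref{eq:mgf}, now proves \eqref{eq:lowmaster}. The term $H=\emptyset$ shows that $\norm{\sL_{n,\leq D}}\geq1$. For parts~1 and~2 it remains to choose $s$ and $t$ so that the exponent in \eqref{eq:lowmaster} tends to zero.

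\subsubsection{Dense regime}
In part~1, take $s=t=\sqrt{\lambda D}=o(\log n)$. We have $\muR+\muL\leq n^{-\epsilon}$ for some $\epsilon>0$ and all large $n$, so the exponent is at most $n^{-\epsilon+o(1)}$.

\subsubsection{Sparse regime}
In part~2, define $\eta>0$ by
\[
\eta^2\triangleq\lambda D\,(1\vee\muR)(1\vee\muL)=\lambda D\max\{1,\muR,\muL,\muR\muL\}\leq\frac{9\lambda D}{1\wedge\lc}\to0 .
\]
Take $s=\eta/(1\vee\muR)$ and $t=\eta/(1\vee\muL)$. Then $st=\lambda D$, and by \eqref{eq:chord} the exponent is at most $2h(\eta)\to0$.

\subsubsection{Converse}
In part~3, assume by symmetry that $\kR\geq\kL$. Choose $\epsilon>0$ with $\lambda\geq n^\epsilon\lc$ for all large $n$, and fix an integer $D\geq2$ with $\epsilon D>1$. Let $\calS$ be a family of graphs with $d\leq D$ edges each, such that every possible $K$ contains at least $r$ members of $\calS$. Averaging the first identity of \eqref{eq:expand} over $K$ and using Cauchy--Schwarz,
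\begin{equation}\label{eq:conv}
\norm{\sL_{n,\leq D}}^2\geq\lambda^d\sum_{H\in\calS}\pr(H\subseteq K)^2\geq\frac{\lambda^dr^2}{|\calS|}.
\end{equation}
By the definition of $\lc$, for each large $n$ one of two cases occurs.
\begin{itemize}
\item If $\lambda\kR^2\kL^2/n^2\geq n^\epsilon$, let $\calS$ be the single edges. Then $r=\kR\kL$ and $|\calS|\leq n^2$, so \eqref{eq:conv} is at least $n^\epsilon$.
\item If $\lambda\kR^2/n\geq n^\epsilon$, let $\calS$ be the stars with $D$ edges. Since $\lambda=O(1)$, we have $\kR\geq D$ for large $n$. We may take $r=\binom{\kR}{D}\geq(\kR/D)^D$, and $|\calS|\leq n^{D+1}$. So \eqref{eq:conv} is at least $D^{-2D}n^{\epsilon D-1}$.
\end{itemize}
Both bounds tend to infinity. \qed

\section{Conclusion}

Once a split of the vertices is revealed, both lower bounds for planted bipartite detection reduce to the exponential moments \eqref{eq:mgf} of two independent overlaps. The statistical bound is then the chain \eqref{eq:chain}, and the low-degree bound is the chain \eqref{eq:factor}. As in \cite{RHS}, a logarithmic factor can separate Theorems~\ref{thm:stat} and~\ref{thm:upper}. It would be interesting to know whether a refinement of the chord step gives an equally short proof of the sharp lower bounds of \cite{CK,KC}.

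\begin{thebibliography}{99}\small

\bibitem{ACV} E.~Arias-Castro and N.~Verzelen. Community detection in dense random networks. \emph{Annals of Statistics}, 42(3):940--969, 2014.

\bibitem{HWX} B.~Hajek, Y.~Wu, and J.~Xu. Computational lower bounds for community detection on random graphs. In \emph{Conference on Learning Theory}, 2015. arXiv:1406.6625.

\bibitem{RHS} A.~Rotenberg, W.~Huleihel, and O.~Shayevitz. Planted bipartite graph detection. \emph{IEEE Transactions on Information Theory}, 2024. arXiv:2302.03658.

\bibitem{ABDL} L.~Addario-Berry, N.~Broutin, L.~Devroye, and G.~Lugosi. On combinatorial testing problems. \emph{Annals of Statistics}, 38(5):3063--3092, 2010.

\bibitem{BI} C.~Butucea and Yu.~I.~Ingster. Detection of a sparse submatrix of a high-dimensional noisy matrix. \emph{Bernoulli}, 19(5B):2652--2688, 2013.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

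\bibitem{BB} M.~Brennan and G.~Bresler. Reducibility and statistical-computational gaps from secret leakage. In \emph{Conference on Learning Theory}, 2020.

\bibitem{EH} D.~Elimelech and W.~Huleihel. Detecting arbitrary planted subgraphs in random graphs. arXiv:2503.19069, 2025.

\bibitem{CK} J.~Chhor and P.~Knight. Optimal community detection in dense bipartite graphs. In \emph{Advances in Neural Information Processing Systems 38}, 2025. arXiv:2505.18372.

\bibitem{KC} P.~Knight and J.~Chhor. Minimax optimal submatrix detection: Sharp non-asymptotic rates. arXiv:2605.09569, 2026.

\bibitem{Hopkins} S.~B.~Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.

\bibitem{KWB} D.~Kunisky, A.~S.~Wein, and A.~S.~Bandeira. Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

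\bibitem{BBKMW} A.~S.~Bandeira, J.~Banks, D.~Kunisky, C.~Moore, and A.~S.~Wein. Spectral planting and the hardness of refuting cuts, colorability, and communities in random graphs. In \emph{Conference on Learning Theory}, 2021.

\bibitem{CPR} I.~Choi, P.~Patil, and A.~Rinaldo. On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995, 2026.

\bibitem{Kunisky} D.~Kunisky. Low coordinate degree algorithms II: Categorical signals and generalized stochastic block models. arXiv:2412.21155.

\bibitem{MVW} J.~Mardia, K.~A.~Verchand, and A.~S.~Wein. Low-degree phase transitions for detecting a planted clique in sublinear time. arXiv:2402.05451, 2024.

\bibitem{YZZ} X.~Yu, I.~Zadik, and P.~Zhang. Counting stars is constant-degree optimal for detecting any planted subgraph. arXiv:2403.17766, 2024.

\bibitem{Mao} S.~Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.

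\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\end{thebibliography}
\end{document}
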